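\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\lEnd}{\mathit{lEnd}}
\newcommand{\lAut}{\mathit{lAut}}
\newcommand{\lKer}{\mathit{lKer}}
\newcommand{\tr}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{LOCALIC GALOIS THEORY FOR MONOIDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

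\begin{abstract}
The main result of this article is:

\emph{A topos with a point is the classifying topos of a localic monoid exactly when its fiber functor $F$ is faithful and every smooth element of a limit $\lim FX_i$ comes from $F(\lim X_i)$. The locale of endomorphisms of $F$ is then such a monoid.}

An element is smooth when its orbit map is locally constant. If $F$ is only required to be faithful and to preserve intersections, we obtain exactly the topoi of uniformly continuous actions. The theorem of Joyal--Tierney and Dubuc on connected atomic topoi follows as the case of groups.

The two classes of topoi differ, even among coherent topoi and even if the point is allowed to change. This disproves the published characterization of the topoi of actions of topological monoids. On the other hand, every two-valued regular topos is the classifying topos of a localic monoid.
\end{abstract}

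\maketitle

\section*{Introduction}

Let $\E$ be a topos with a point, whose inverse image we denote $F$. The endomorphisms of $F$ form a localic monoid $\lEnd(F)$, which acts on every set $FX$. Call a family of elements $x_i\in FX_i$ \emph{smooth} if $\lEnd(F)$ is covered by opens on each of which all the maps $h\mapsto hx_i$ are constant. Our main result is:

\vspace{1ex}
\emph{Theorem B: The pointed topos $(\E,F)$ is the classifying topos $\B M$ of a localic monoid $M$ if and only if $F$ is faithful and, for every small diagram $(X_i)$ in $\E$, every smooth element of $\lim FX_i$ comes from $F(\lim X_i)$. One may then take $M=\lEnd(F)$.}
\vspace{1ex}

The corresponding result for groups is due to Joyal and Tierney (\cite{JT}, VIII.3, Theorem 1): a pointed topos is the classifying topos of a localic group if and only if it is connected atomic. Dubuc \cite{D1} deduced it from a localic form of the fundamental theorem of Galois, and we follow his plan. Theorem B has no atomicity hypothesis. It determines all the pointed topoi that are recovered as the actions of the localic monoid of endomorphisms of their point.

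Monoids present a difficulty that groups do not: a continuous action need not be uniformly continuous. We therefore first prove:

\vspace{1ex}
\emph{Theorem A: The pointed topos $(\E,F)$ is the topos $\B(M,\U)$ of uniformly continuous actions of a localic monoid $M$ with a uniformity $\U$ if and only if $F$ is faithful and preserves arbitrary intersections of subobjects. One may then take $M=\lEnd(F)$.}
\vspace{1ex}

The last result concerns the problem in which no point is prescribed.

\vspace{1ex}
\emph{Theorem C: 1) A regular topos is the classifying topos of a localic monoid if and only if it is two-valued.}

\emph{2) There is a coherent topos with a point as in Theorem A which is not equivalent to the classifying topos of any localic or topological monoid.}

\emph{3) To each countable tree $T$ of unbounded height there corresponds a hyperconnected quotient $\E_T$ of the topos of actions of a countable monoid, such that $\E_T$ is the classifying topos of a localic (or topological) monoid if and only if $T$ has an infinite branch.}
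\vspace{1ex}

The closest earlier work is that of Rogers on discrete \cite{R1} and topological \cite{R2} monoids, which parallels Caramello's work on topological groups \cite{C}. We take from \cite{R2} the use of filters of congruences and the description of the endomorphisms of a point as a limit of principal actions. It is stated in \cite{R2}, Section 3, that the topoi of continuous actions of topological monoids are exactly the hyperconnected quotients of topoi of actions of discrete monoids. This is not correct, and \ref{small} below is a small counterexample. Corollary \ref{topological} gives the right condition for points defined by a sequence.

Uniformly continuous actions of transformation monoids were studied by Li \cite{L}, who notes that they differ from the continuous ones. Di, Li and Liang \cite{DLL} give a sufficient condition for the two to agree. These papers treat monoids of actual transformations, whereas $\lEnd(F)$ may have no point other than the identity.

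\vspace{1ex}
There are ten short sections, and the central argument is in section 6.

\vspace{1ex}
1. Discrete monoids.

2. The Galois theorems for monoids.

3. Preliminaries on localic spaces and monoids.

4. The locale of endomorphisms of a point.

5. The covers of an inverse limit of sets.

6. Proof of the Galois theorems.

7. Preliminaries on the classifying topos of a localic monoid.

8. Characterization of the classifying topos of a localic monoid.

9. Atomic topoi and regular topoi.

10. Topoi that classify no monoid.

\vspace{1ex}
Section 1 shows the difficulty on an example. Section 2 states three theorems, which sections 3 to 5 prepare and section 6 proves. Sections 7 and 8 deduce Theorems A and B. Sections 9 and 10 recover the theorem for groups and prove Theorem C.

Topoi are Grothendieck topoi, and we use classical logic with choice. A point is identified with its inverse image. Equivalences of pointed topoi commute with these functors up to isomorphism. For $f:X\to Y$ and $x\in FX$ we write $fx$ for $F(f)(x)$.

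\section{Discrete monoids}

The representable case is known (see \cite{R1}). A pointed topos is the topos of actions of a discrete monoid if and only if $F$ is faithful and preserves all small limits. Theorem B says that localic monoids correspond to asking this only of the smooth elements. One might hope to drop the condition on infinite products altogether, by putting a topology on the endomorphisms. This fails.

\begin{example}\label{small}
Let $M=\{1,0,a_0,b_0,a_1,b_1,\dots\}$ be the commutative monoid in which any product of two elements different from $1$ is $0$. Let $\E$ be the category of those $M$-sets in which each element $s$ satisfies $a_js=b_js$ for all but finitely many $j$. It is closed under finite products, subobjects, sums and quotients. So it is a hyperconnected quotient of the topos of $M$-sets. Let $F$ be the underlying set functor.

Let $\theta_k$ be the congruence that identifies $a_j$ with $b_j$ for each $j\geq k$. Then $F=\colim_k\Hom(M/\theta_k,-)$, and the endomorphisms of $F$ form the space $\lim_k M/\theta_k$. This space is $M$ with the \emph{discrete} topology. Its continuous actions are thus all the $M$-sets, while $M$ itself is not in $\E$. We show in \ref{small2} that no other monoid represents $\E$ either.
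\end{example}

\section{The Galois theorems for monoids}

Let $F$ be a point of a topos $\E$.

\begin{assumption}\label{ass}
\

i) $F$ is faithful.

ii) $F(\bigcap_i A_i)=\bigcap_i FA_i$ for every family of subobjects $A_i$ of an object.
\end{assumption}

Condition ii) means that for each $x\in FX$ there is a least subobject $[x]\subset X$ with $x\in F[x]$. We say that $x$ \emph{generates} $[x]$. Two arrows out of $[x]$ that agree on $x$ are equal, since $x$ lies in the fiber of their equalizer.

Under \ref{ass} the following hold. The terms are defined in sections 3 and 4.

\begin{theorem}\label{orbits}
The orbit of $x\in FX$ under $\lEnd(F)$ is $F[x]$.
\end{theorem}

\begin{theorem}[Galois Theorem]\label{galois}
Let $M\to\lEnd(F)$ be a dense morphism of localic monoids, for instance the identity.

1) $A\mapsto FA$ is a bijection between the subobjects of $X$ and the $M$-invariant subsets of $FX$.

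2) Every equivariant function $FX\to FY$ comes from a unique arrow $X\to Y$.

3) Every quotient of the $M$-set $FX$ is isomorphic to some $FY$.
\end{theorem}

\begin{theorem}[Uniform continuity]\label{uniform}
Suppose in addition that every smooth family is bounded. Then for every element $s$ of every $\lEnd(F)$-set there are $X\in\E$ and $x\in FX$ with $\lKer(x)\leq\lKer(s)$.
\end{theorem}

\section{Preliminaries on localic spaces and monoids}

Maps of localic spaces are written in the geometric direction, and sets are regarded as discrete spaces. Variables such as $m,n$ denote generalized points. A map is \emph{dense} if the inverse image of every nonzero open is nonzero. We use three standard facts.

\vspace{1ex}
(L1) A product of two nonzero localic spaces is nonzero.

(L2) If $u\neq0$, the projection $L\times u\to L$ is an open surjection, hence the coequalizer of its kernel pair (\cite{JT}, Chapter V).

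(L3) Any intersection of dense subspaces is dense \cite{I}.

\vspace{1ex}
A map $\varphi:L\to S$ into a set is a cover of $L$ by pairwise disjoint opens $\varphi^*(s)$, $s\in S$. The \emph{values} of $\varphi$ are the $s$ with $\varphi^*(s)\neq0$. The map factors through a subset of $S$ if and only if that subset contains its values. For a function $f:S\to S'$, the values of $f\varphi$ are the images of those of $\varphi$. Two maps $\varphi,\psi$ are equal if and only if the values of $(\varphi,\psi)$ lie on the diagonal. In particular, a map into a set of tuples is determined by its components. The \emph{kernel} of $\varphi$ is the open $\bigvee_s\varphi^*(s)\times\varphi^*(s)$ of $L\times L$.

A \emph{localic monoid} $M$ is a monoid in localic spaces, with unit $e$. An \emph{$M$-set} is a set $S$ with an action $M\times S\to S$. These form a category $\B M$. Each $s\in S$ has an \emph{orbit map} $M\to S$, $m\mapsto ms$. Following \cite{D1}, we write $\tr{s}{t}$ for the open where $ms=t$. The \emph{orbit} $Ms$ is the set of values of the orbit map, and $\lKer(s)$ is its kernel.

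A subset is \emph{invariant} (the action restricts to it) if and only if it contains the orbit of each of its elements. Thus unions, intersections and equivariant images of invariant subsets are invariant.

\begin{proposition}\label{msets}
1) $Ms$ is the least invariant subset containing $s$.

2) $\B M$ has finite limits and small colimits, computed on the underlying sets.

3) For elements $s,t$ of two $M$-sets the following are equivalent:

\quad a) $\lKer(s)\leq\lKer(t)$.

\quad b) The projection $M(s,t)\to Ms$ is bijective.

\quad c) There is an equivariant function $Ms\to Mt$ with $s\mapsto t$.
\end{proposition}

\begin{proof}
1) We have $s\in Ms$ because $e\in\tr{s}{s}$. Multiplication maps $\tr{t}{r}\times\tr{s}{t}$ into $\tr{s}{r}$. By (L1), $t\in Ms$ and $r\in Mt$ imply $r\in Ms$.

2) Finite limits and sums are clear. The equivalence relation $R$ generated by an invariant relation on $S$ is built from it by finite limits, images and unions, so it is invariant. For $(s,s')\in R$ the two orbit maps then agree modulo $R$, and the action passes to $S/R$.

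3) The projection in b) is always surjective. Assume a), and let $(s',t_1)$ and $(s',t_2)$ lie in $M(s,t)$. The open
$$\bigl(\tr{s}{s'}\wedge\tr{t}{t_1}\bigr)\times\bigl(\tr{s}{s'}\wedge\tr{t}{t_2}\bigr)$$
is nonzero by (L1). It is contained in $\lKer(s)$, hence in $\lKer(t)$, so $t_1=t_2$. The implications b) $\Rightarrow$ c) $\Rightarrow$ a) are clear.
\end{proof}

An \emph{open left congruence} on $M$ is the kernel of a map $\varphi:M\to S$ into a set such that $\varphi(m)=\varphi(m')$ implies $\varphi(nm)=\varphi(nm')$. Every $\lKer(s)$ is one. Conversely:

\begin{proposition}\label{quotient}
For such a map $\varphi$, the set $S_0$ of its values has an action with $n\varphi(m)=\varphi(nm)$. The orbit map of $\varphi(e)$ is $\varphi$.
\end{proposition}

\begin{proof}
For $t\in S_0$, the map $M\times\varphi^*(t)\to S_0$, $(n,m)\mapsto\varphi(nm)$, factors through the projection onto $M$ by (L2). This defines $n\mapsto nt$. The axioms of an action hold after composition with the epimorphisms $L\times M\to L\times S_0$ (for $L=1$ and $L=M\times M$), so they hold.
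\end{proof}

\section{The locale of endomorphisms of a point}

In this section $F$ is any point of $\E$. It is a small cofiltered system of neighborhoods that computes it: $F=\colim_\alpha\Hom(X_\alpha,-)$ (\cite{SGA}, IV, 6.8). For any such presentation, let $x_\alpha\in FX_\alpha$ be the class of the identity.

Given a localic space $L$, an \emph{$L$-endomorphism} of $F$ is a family of maps $L\times FX\to FX$, natural in $X$. These form a monoid under composition. The representing object is constructed by generators and relations in \cite{D2}. We need the following description of it.

\begin{proposition}\label{lend}
The $L$-endomorphisms of $F$ are represented by a localic monoid $\lEnd(F)$. As a localic space it is $\lim_\alpha FX_\alpha$, and the projections are the orbit maps of the $x_\alpha$.
\end{proposition}

\begin{proof}
An $L$-endomorphism is a natural transformation from $F$ to the functor $X\mapsto\mathrm{Map}(L,FX)$. By Yoneda's lemma it is an element of $\lim_\alpha\mathrm{Map}(L,FX_\alpha)$.
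\end{proof}

Thus each $FX$ is an $\lEnd(F)$-set and each $F(f)$ is equivariant.

\begin{definition}\label{smooth}
A set-indexed family $x_i\in FX_i$ is \emph{smooth} if $\lEnd(F)$ is covered by opens on each of which the orbit maps of all the $x_i$ are constant. It is \emph{bounded} if there are $y\in FY$ and arrows $f_i:Y\to X_i$ with $f_iy=x_i$. The point $F$ has the \emph{smooth limit property} if, for every small diagram, every smooth element of $\lim FX_i$ is in the image of $F(\lim X_i)$.
\end{definition}

A bounded family is smooth, as the cover by the opens $\tr{y}{y'}$ shows.

\begin{proposition}\label{slp}
$F$ has the smooth limit property if and only if it preserves intersections and every smooth family is bounded. If $F$ preserves intersections, then $F(\lim X_i)\to\lim FX_i$ is a bijection onto the set of bounded elements.
\end{proposition}

\begin{proof}
Assume the property. Applied to products, it says that smooth families are bounded. Given subobjects $A_i\subset X$, an element $x\in\bigcap FA_i$ is a smooth element of the limit of the diagram $(FA_i\to FX)$, by the cover $\tr{x}{y}$, $y\in FX$. So $x\in F(\bigcap A_i)$.

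The converse follows from the last assertion, which we now prove. The elements of the image are bounded. If a compatible family is bounded by $y$, the restrictions of the $f_i$ to $[y]$ form a cone, because arrows out of $[y]$ are determined by their value on $y$. So the family is in the image. Finally, the diagonal of $\lim X_i$ is the intersection of the kernel pairs of the projections, and this gives injectivity.
\end{proof}

\section{The covers of an inverse limit of sets}

Let $(S_\alpha)$ be a system of sets on a downward directed poset, with functions $S_\beta\to S_\alpha$ for $\beta\leq\alpha$. Let $L$ be its limit in localic spaces.

A \emph{cell of level $\alpha$} is a pair $(\alpha,y)$ with $y\in S_\alpha$. We put $(\beta,z)\leq(\alpha,y)$ if $\beta\leq\alpha$ and $z\mapsto y$. A cell also denotes the open of $L$ where the projection to $S_\alpha$ equals $y$. For $\beta\leq\alpha$, the cells of level $\beta$ below $(\alpha,y)$ form a \emph{basic cover} of $(\alpha,y)$. A set of cells is \emph{saturated} if it is downward closed and contains a cell whenever it contains one of its basic covers. The following facts are standard.

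\begin{proposition}\label{cells}
1) Every open of $L$ is a union of cells.

2) A saturated set of cells that covers $L$ contains all the cells.

3) If the transition functions are surjective, every cell is nonzero.

4) If the system is a sequence, $L$ has enough points.
\end{proposition}

\begin{proof}
Let $(\gamma,w)\leq(\alpha,y)$ and $\beta\leq\alpha$, and take $\delta\leq\beta,\gamma$. Each cell of level $\delta$ below $(\gamma,w)$ lies below a cell of level $\beta$ below $(\alpha,y)$. So the basic covers form a coverage on the poset of cells, and the saturated sets (its $2$-valued sheaves) are the opens of a localic space.

By Diaconescu's theorem, a map from $L'$ into this space is a monotone assignment $c\mapsto u_c$ of opens of $L'$ which sends basic covers to covers and satisfies
$$\bigvee\nolimits_c u_c=1,\qquad u_c\wedge u_{c'}=\bigvee\nolimits_{d\leq c,c'}u_d.$$
These conditions say that the $(u_{(\alpha,y)})_y$ are compatible partitions of $L'$. So the space is $L$, and the open of a cell is the least saturated set containing it. This gives 1) and 2).

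In case 3) no basic cover is empty. So the empty set is saturated, and it is the zero open. In case 4), let $c$ be a cell outside a saturated set $J$. Some cell of the next level below $c$ is outside $J$. Repeating this gives a point which is in $c$ and not in $J$.
\end{proof}

\section{Proof of the Galois theorems}

Assumption \ref{ass} is in force throughout this section. Being faithful, $F$ reflects monomorphisms and epimorphisms, hence isomorphisms. In particular $FA\subset FB$ implies $A\subset B$ for subobjects $A,B$ of an object.

Let $\Gamma$ consist of one pair $\alpha=(X_\alpha,x_\alpha)$ from each isomorphism class of pairs in which $x_\alpha$ generates $X_\alpha$. Put $\beta\leq\alpha$ if there is an arrow $X_\beta\to X_\alpha$ with $x_\beta\mapsto x_\alpha$. Such an arrow is unique. It is an epimorphism, since $x_\alpha$ lies in the fiber of its image.

\begin{proposition}\label{gamma}
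$\Gamma$ is a small poset with finite meets, and $F=\colim_{\alpha\in\Gamma}\Hom(X_\alpha,-)$.
\end{proposition}

\begin{proof}
Fix a set of generators of $\E$. Since $F$ preserves epimorphic families, $x_\alpha$ comes from the fiber of one of them, and then $X_\alpha$ is a quotient of it. So $\Gamma$ is small. The terminal object gives the top element. The meet of $\alpha$ and $\beta$ is $[(x_\alpha,x_\beta)]\subset X_\alpha\times X_\beta$.

The function $\colim_\alpha\Hom(X_\alpha,Y)\to FY$, $f\mapsto fx_\alpha$, is surjective because of the inclusions $[y]\to Y$. It is injective because $\Gamma$ has meets and an arrow out of $X_\alpha$ is determined by its value on $x_\alpha$.
\end{proof}

By \ref{lend}, section 5 applies to $\lEnd(F)=\lim_\Gamma FX_\alpha$. The transition functions are surjective, and the cell $(\alpha,y)$ is the open $\tr{x_\alpha}{y}$.

\begin{proof}[Proof of Theorem \ref{orbits}]
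The set $F[x]$ is invariant, so it contains the orbit of $x$. For $y\in F[x]$ the open $\tr{x}{y}$ is a cell, and it is nonzero by \ref{cells}, 3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{galois}]
By density and \ref{orbits}, $Mx=F[x]$ for every $x$.

1) An invariant subset $S\subset FX$ is the union of the orbits of its elements. So $S=F(\bigcup_{x\in S}[x])$. Injectivity was noted above.

2) The graph of the function is invariant, so it is $FR$ for some $R\subset X\times Y$. Since $F$ reflects isomorphisms, $R\to X$ is invertible and $R$ is the graph of an arrow. This arrow is unique by faithfulness.

3) The kernel relation of the quotient is $FR$ for some $R\subset X\times X$. Since $F$ reflects inclusions, $R$ is an equivalence relation. Take $Y=X/R$.
\end{proof}

The last proof is an induction on covers, as in \cite{D1}, and it resembles the theory of locally fine uniformities \cite{GI}. Here, however, partitions cannot be patched cell by cell, since the result would not be a left congruence. A family of pushouts takes the place of patching.

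\begin{proof}[Proof of Theorem \ref{uniform}]
Let $M=\lEnd(F)$, let $S$ be an $M$-set and let $s\in S$. For $\gamma\in\Gamma$ put
$$W_\gamma=M(s,x_\gamma)\subset S\times FX_\gamma .$$
Call a cell \emph{pure} if the orbit map of $s$ is constant on it. Thus $(\gamma,w)$ is pure if and only if there is exactly one $s'$ with $(s',w)\in W_\gamma$. Call a cell $(\alpha,y)$ \emph{good} if, for some $\gamma\leq\alpha$, all the cells of level $\gamma$ below it are pure.

The pure cells are downward closed, and they cover $M$ by \ref{cells}, 1). The good cells include them, and are downward closed because $\Gamma$ has meets. We claim that the good cells form a saturated set.

Let $c=(\alpha,y)$ and $\beta\leq\alpha$, and suppose that all the cells of level $\beta$ below $c$ are good. For each $\gamma\leq\beta$ form the pushout of $M$-sets
$$
\xymatrix{
W_\gamma\ar[r]^{p_\gamma}\ar[d] & FX_\gamma\ar[d]\\
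W_\beta\ar[r]^{q_\gamma} & Q_\gamma .
}
$$
This is a square of surjections over the set $FX_\beta$. By \ref{galois}, 3) we may write $Q_\gamma=FY_\gamma$.

Let $t=(s,x_\beta)$ and $y_\gamma=q_\gamma(t)$. For $t'\in W_\beta$, the orbit map of $y_\gamma$ has the constant value $q_\gamma(t')$ on $\tr{t}{t'}$. These opens cover $M$ and do not depend on $\gamma$. So the family $(y_\gamma)_{\gamma\leq\beta}$ is smooth, and therefore bounded. This gives a single $\delta\leq\beta$ and arrows $f_\gamma:X_\delta\to Y_\gamma$ with $f_\gamma x_\delta=y_\gamma$ for all $\gamma\leq\beta$.

We show that every cell $(\delta,w)$ below $c$ is pure. Let $z\in FX_\beta$ be the image of $w$, and let $(s_1,w)$ and $(s_2,w)$ lie in $W_\delta$. The two equivariant functions
$$W_\delta\to W_\beta\xrightarrow{q_\gamma}Q_\gamma,\qquad W_\delta\to FX_\delta\xrightarrow{f_\gamma}Q_\gamma$$
agree on $(s,x_\delta)$, hence on its whole orbit $W_\delta$. So
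$$q_\gamma(s_1,z)=f_\gamma w=q_\gamma(s_2,z)\qquad\text{for every }\gamma\leq\beta .$$
The cell $(\beta,z)$ is good. Choose $\gamma\leq\beta$ such that all the cells of level $\gamma$ below it are pure. Then $p_\gamma$ is a bijection between the fibers over $z$. Pushouts of sets over $FX_\beta$ are computed fiber by fiber, so $q_\gamma$ is also a bijection between the fibers over $z$. Hence $s_1=s_2$. Thus $c$ is good, and the claim is proved.

By \ref{cells}, 2) the top cell is good. So for some $\gamma$ all the cells of level $\gamma$ are pure, which says that $p_\gamma$ is bijective. By \ref{msets}, 3), $\lKer(x_\gamma)\leq\lKer(s)$.
\end{proof}

\section{Preliminaries on the classifying topos of a localic monoid}

\begin{definition}
A \emph{uniformity} on a localic monoid $M$ is a filter $\U$ of open left congruences such that $\lKer(s)\in\U$ and $t\in Ms$ imply $\lKer(t)\in\U$. An $M$-set is \emph{uniformly continuous} if $\lKer(s)\in\U$ for all its elements $s$. These $M$-sets form a full subcategory $\B(M,\U)$ of $\B M$.
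\end{definition}

For a discrete monoid the condition says that right translations are uniformly continuous. If $\U$ consists of all the open left congruences, then $\B(M,\U)=\B M$.

\begin{proposition}\label{easyA}
$\B(M,\U)$ is a topos, and the underlying set functor is a point satisfying \ref{ass}.
\end{proposition}

\begin{proof}
We have $\lKer(s,t)=\lKer(s)\wedge\lKer(t)$, and kernels grow along equivariant functions. So $\B(M,\U)$ is closed in $\B M$ under finite products, invariant subsets, sums and quotients. By \ref{msets}, 2) it has finite limits and small colimits. The underlying set functor preserves these and reflects isomorphisms, so Giraud's exactness conditions are inherited from sets.

The orbits generate. By \ref{msets}, 3) an orbit $Ms$ is determined up to isomorphism by $\lKer(s)$, so they form an essentially small family. Finally, intersections of invariant subsets are invariant.
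\end{proof}

For a topological monoid $M$ we write $\mathit{Cont}(M)$ for the topos of its continuous actions on sets (\cite{R2}, Section 1), and we also call it the classifying topos of $M$.

\begin{proposition}\label{easyB}
The underlying set functor $F$ of $\B M$, for $M$ localic, or of $\mathit{Cont}(M)$, for $M$ topological, has the smooth limit property.
\end{proposition}

\begin{proof}
Let $x=(x_i)$ be a smooth element of the set $S=\lim FX_i$. In both cases the actions give a map of localic spaces $M\to\lEnd(F)$. So $M$ is covered by nonzero opens on each of which all the maps $m\mapsto mx_i$ are constant. On each of these opens the constants form an element of $S$, and two opens that give different elements are disjoint. We obtain a map $\varphi$ from $M$ to the discrete space $S$, with components $m\mapsto mx_i$ and with $\varphi(e)=x$.

In the localic case, $\varphi(m)=\varphi(m')$ if and only if $mx_i=m'x_i$ for all $i$. So the kernel of $\varphi$ is a left congruence, and by \ref{quotient} the values of $\varphi$ form an $M$-set $S_0$. In the topological case $S_0=Mx$ is a continuous $M$-set, because right translations are continuous. In both cases the projections $S_0\to X_i$ are equivariant and form a cone, and $x\in S_0$. So $x$ comes from $F(\lim X_i)$.
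\end{proof}

\section{Characterization of the classifying topos of a localic monoid}

\begin{theorem}\label{hardA}
Let $F$ satisfy \ref{ass}, and let $M\to\lEnd(F)$ be a dense morphism of localic monoids. The open left congruences on $M$ that contain some $\lKer(x)$, $x\in FX$, form a uniformity $\U_F$, and $F$ lifts to an equivalence $\E\simeq\B(M,\U_F)$.
\end{theorem}

\begin{proof}
$\U_F$ is a filter because $F$ preserves finite products. Let $\lKer(x)\leq\lKer(s)$. By \ref{msets}, 3), $Ms$ is a quotient of $Mx=F[x]$. By \ref{galois}, 3) it is isomorphic to some $FY$. So the kernels of all its elements are in $\U_F$, and $\U_F$ is a uniformity.

The lifted functor lands in $\B(M,\U_F)$, and it is full and faithful by \ref{galois}, 2). An object of $\B(M,\U_F)$ is a quotient of the sum of its orbits. By the first paragraph this sum is of the form $FX$, so \ref{galois}, 3) applies once more.
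\end{proof}

Proposition \ref{easyA} and Theorem \ref{hardA} prove Theorem A.

\begin{theorem}[Theorem B]\label{B}
For a point $F$ of a topos $\E$ the following are equivalent:

1) $(\E,F)$ is the classifying topos of a localic monoid.

2) $F$ is faithful and has the smooth limit property.

3) $F$ lifts to an equivalence $\E\simeq\B(\lEnd(F))$.
\end{theorem}

\begin{proof}
1) implies 2) by \ref{easyB}. Assume 2). By \ref{slp}, Assumption \ref{ass} holds and smooth families are bounded. By \ref{uniform}, every $\lEnd(F)$-set is uniformly continuous for $\U_F$. So \ref{hardA} gives 3). Clearly 3) implies 1).
\end{proof}

\begin{corollary}\label{topological}
Suppose that $F=\colim_n\Hom(X_n,-)$ for a sequence $(X_n)$. Then $(\E,F)$ is the classifying topos of a topological monoid if and only if $F$ is faithful and has the smooth limit property.
\end{corollary}

\begin{proof}
The condition is necessary by \ref{easyB}. By \ref{cells}, 4), $\lEnd(F)$ and its finite powers have enough points. So $\lEnd(F)$ is the topological monoid of endomorphisms of $F$, with the same actions. Apply \ref{B}.
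\end{proof}

For other points the condition remains necessary for a topological representation, but we do not claim that it is sufficient.

\section{Atomic topoi and regular topoi}

We first check that the theorem for groups is contained in the above.

\begin{corollary}[\cite{JT}, \cite{D1}]
A pointed topos $(\E,F)$ is the classifying topos of a localic group if and only if it is connected atomic. The group $\lAut(F)$ of invertible elements of $\lEnd(F)$ is then such a group.
\end{corollary}

\begin{proof}
In a group, inversion exchanges $\tr{s}{t}$ and $\tr{t}{s}$. So the orbits are atoms, and the classifying topos is connected atomic.

Conversely, suppose that every object is a sum of atoms and that $1$ is an atom. Every atom covers $1$, so its fiber is nonempty. Hence $F$ is faithful and $[x]$ is the atom whose fiber contains $x$. Thus \ref{ass} holds.

Every $L$-endomorphism is injective, because it preserves the complement of each diagonal. So $G=\lAut(F)$ is the intersection of the opens $v_y=\bigvee_x\tr{x}{y}$, for $y\in FX$. Take a cell $\tr{a}{b}$, with $a,b$ in the fiber of an atom $A$. The atom $[(b,y)]\subset A\times X$ covers $A$, so its fiber contains some $(a,x)$. By \ref{orbits}, $\tr{a}{b}\wedge\tr{x}{y}\neq0$. Thus each $v_y$ is dense, and so is $G$, by (L3). By \ref{hardA}, $\E\simeq\B(G,\U_F)$.

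Let $s$ be an element of a $G$-set. The open $\tr{s}{s}$ contains $e$, so it contains some $\tr{x_\alpha}{x_\alpha}$. Taking inverse images under $(g,g')\mapsto g^{-1}g'$ gives $\lKer(x_\alpha)\leq\lKer(s)$. Hence $\B(G,\U_F)=\B G$.
\end{proof}

The last step used continuity only at the identity. This is enough in other cases too (compare the criterion for transformation monoids in \cite{DLL}, Section 2).

\begin{proposition}\label{system}
Let $(X_\alpha)$ be a system in a topos $\E$, on a downward directed poset, with epimorphic transitions. Assume:

a) The $X_\alpha$ generate $\E$.

b) For each epimorphic family $Y_j\to X_\alpha$, some transition $X_\beta\to X_\alpha$ factors through some $Y_j$.

c) For $\beta\leq\alpha$, the arrows $X_\gamma\to X_\beta\times_{X_\alpha}X_\beta$ over $X_\alpha$, with $\gamma\leq\alpha$, form an epimorphic family.

Then $F=\colim\Hom(X_\alpha,-)$ is a point, and $\E\simeq\B(\lEnd(F))$.
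\end{proposition}

\begin{proof}
$F$ is left exact, and by b) it preserves epimorphic families. So it is a point. Let $f:X_\alpha\to Y$ and $A\subset Y$. As the transitions are epimorphic, $fx_\alpha\in FA$ if and only if $f$ factors through $A$. This shows that $x_\alpha$ generates $X_\alpha$ and that $F$ preserves intersections. With a), it shows that $FA=FY$ implies $A=Y$, so $F$ is faithful.

Let $(y_i)$ be a smooth family. One of the opens in \ref{smooth} contains $e$. So there is $\alpha$ with $\tr{x_\alpha}{x_\alpha}\leq\tr{y_i}{y_i}$ for all $i$. Fix $i$ and write $y_i=qx_\beta$, with $\beta\leq\alpha$. If $w\in FX_\beta$ lies over $x_\alpha$, then by \ref{orbits}
$$0\neq\tr{x_\beta}{w}\leq\tr{y_i}{y_i}\wedge\tr{y_i}{qw},$$
so $qw=y_i$. Hence any $g,g':X_\gamma\to X_\beta$ over $X_\alpha$ satisfy $qgx_\gamma=qg'x_\gamma$, that is, $qg=qg'$. By c), $q$ factors through $X_\beta\to X_\alpha$. Thus the family is bounded by $x_\alpha$. Apply \ref{slp} and \ref{B}.
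\end{proof}

A \emph{regular topos} is the topos of sheaves on a small regular category $\C$ for the topology generated by the regular epimorphisms, which we call covers.

\begin{theorem}[Theorem C, 1)]
A regular topos is the classifying topos of a localic monoid if and only if it is two-valued.
\end{theorem}

\begin{proof}
Every $\B M$ is two-valued. Conversely, representable sheaves are nonzero, so if the topos is two-valued every $X\to1$ in $\C$ is a cover. We build a system of covers in the manner of Barr's embedding theorem \cite{B}.

Let $\Lambda_0$ have one element, with object $1$. Given a system on $\Lambda_n$, let $J_n$ be the set of pairs $j$ consisting of an index $\alpha_j\in\Lambda_n$ and a cover $Y_j\to X_{\alpha_j}$. Let $\Lambda_{n+1}$ consist of the pairs $(\beta,K)$, where $\beta\in\Lambda_n$, $K\subset J_n$ is finite, and $\beta\leq\alpha_j$ for all $j\in K$. Put $(\beta',K')\leq(\beta,K)$ if $\beta'\leq\beta$ and $K'\supset K$. Let $X_{(\beta,K)}$ be the fiber product over $X_\beta$ of the pullbacks of the $Y_j$, $j\in K$. Identify $\beta$ with $(\beta,\emptyset)$.

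The union of the $\Lambda_n$ is downward directed and all the transitions are covers. Moreover, every cover of an $X_\alpha$ is isomorphic to a transition. Now a) of \ref{system} holds because every object of $\C$ covers $1$. Condition b) holds because an epimorphic family onto a representable is refined by a single cover. Condition c) holds because $X_\beta\times_{X_\alpha}X_\beta\to X_\alpha$ is itself a cover in $\C$.
\end{proof}

\begin{remark}
Ye (\cite{Y}, Theorem 3.1) uses Rogers' characterization to represent the Ghilardi--Zawadowski topos by a topological monoid. That conclusion remains true, by \ref{system} and \ref{topological}. The site consists of finite rooted posets and $p$-morphisms, and the covers are the surjections. The point comes from a Fra\"\i ss\'e sequence $(X_n)$: every object is covered by some $X_n$, and every cover $Z\to X_n$ receives a cover $X_l\to Z$ over $X_n$. This gives a) and b). For c), take a pair $Z\rightrightarrows X_m$ with equal composites to $X_n$. Let $Z'$ be $Z\sqcup X_m$ with a new root. The pair extends to $Z'$ (by the identity on $X_m$, and root to root), and the composite $Z'\to X_n$ is a cover.
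\end{remark}

\section{Topoi that classify no monoid}

We say that a topos \emph{classifies no monoid} if it is equivalent to no $\B M$ and to no $\mathit{Cont}(M)$, regardless of points. By \ref{easyB} and \ref{slp}, this is so when every point satisfying \ref{ass} has a smooth unbounded family.

Let $M$ be a discrete monoid in which $M\setminus\{1\}$ is an ideal. Let $\theta_0\supset\theta_1\supset\cdots$ be two-sided congruences such that $\{1\}$ is a class of $\theta_0$. They generate a uniformity $\U$. Put $\E=\B(M,\U)$ and $X_k=M/\theta_k$. Then $\E$ is a hyperconnected quotient of the topos of $M$-sets, and its underlying set functor is $F=\colim_k\Hom(X_k,-)$. By \ref{lend} and \ref{cells}, 4), $\lEnd(F)$ is the topological space $\lim_kX_k$.

\begin{proposition}\label{rigid}
1) Every point $G$ of $\E$ that satisfies \ref{ass} is isomorphic to $F$.

2) If the $\theta_k$ decrease strictly and $\lim_kX_k$ is discrete, then $\E$ classifies no monoid.
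\end{proposition}

\begin{proof}
1) The subobject $I_k=X_k\setminus\{1\}$ is the largest proper subobject of $X_k$, and it is the inverse image of $I_0$. Since $G$ is faithful there is $g_0\in GX_0\setminus GI_0$. Lift it successively to elements $g_k\in GX_k$. Then $g_k\notin GI_k$, so $g_k$ generates $X_k$. The natural transformation $F\to G$ that sends $f:X_k\to Y$ to $fg_k$ is therefore injective.

Let $y\in GY$, and let $W\subset Y\times X_0$ be generated by $(y,g_0)$. The $M$-set $W$ is the union of its orbits and $G$ preserves unions, so $W$ is a single orbit $M(y',x')$. The projection $W\to X_0$ is onto, so $x'=1$. Hence there is an epimorphism $X_k\to W$ over $X_0$, for some $k$. Lift $(y,g_0)$ to $g\in GX_k$. The object $X_k\times_{X_0}X_k$ is the union of the diagonal and of its part over $I_0$. The pair $(g,g_k)$ lies over $g_0\notin GI_0$, so $g=g_k$. Thus $y$ is in the image of $F\to G$.

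2) As $\lEnd(F)$ is discrete, the family of the elements $1\in X_k$ is smooth. If it were bounded, one $\theta_l$ would be contained in all the $\theta_k$.
\end{proof}

\begin{corollary}\label{small2}
The topos of Example \ref{small} classifies no monoid. \qed
\end{corollary}

The next two examples come from one construction. Take a set $Z$, a decreasing sequence of equivalence relations $\theta_k$ on it, and a family of functions $Z\to Z$, called \emph{letters}, which preserve every $\theta_k$. Let $N$ be the free monoid on the letters. Make $M=N\sqcup Z$ into a monoid: $N$ is a submonoid, $nz$ is given by the action, and $zm=z$ for $z\in Z$, $m\in M$. Extend each $\theta_k$ by equality on $N$. These are two-sided congruences, and \ref{rigid} applies.

\vspace{1ex}
Let $T$ be a tree of finite sequences of natural numbers, with nodes of every length. Write $z|k$ for the truncation of $z$ to length at most $k$. Take $Z=T$, and let $\theta_k$ be the relation $z|k=z'|k$. For each triple of nodes $(t,u,v)$, with $t$ of length $n+1$ and $u|n=v|n$, take the letter that sends $t$ and its extensions to $u$, and all other nodes to $v$. If $z|k=z'|k$ and just one of $z,z'$ extends $t$, then $k\leq n$. So the letters preserve each $\theta_k$. The monoid is countable, and we call the resulting topos $\E_T$.

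\begin{theorem}[Theorem C, 3)]
If $T$ has an infinite branch, $\E_T$ is the classifying topos of a localic monoid and of a topological one. Otherwise it classifies no monoid.
\end{theorem}

\begin{proof}
The space $\lim_kX_k$ consists of the elements of $M$, which are isolated, and of the infinite branches of $T$. The $\theta_k$ decrease strictly. If there is no infinite branch, \ref{rigid}, 2) applies.

Let $b$ be an infinite branch and let $(x_i)$ be a smooth family. There is a cell containing $b$, say of level $n$, on which all the orbit maps are constant. It contains the elements $b|n$ and $b|(n+1)$ of $M$, so these act equally on each $x_i$. Multiplying by the letter $(b|(n+1),u,v)$ gives $ux_i=vx_i$ whenever $u|n=v|n$. Thus the family is bounded by $1\in X_n$. Apply \ref{slp}, \ref{B} and \ref{topological}.
\end{proof}

\begin{remark}
The set of trees with an infinite branch is not Borel (\cite{K}, 27.1). Adjoining a fixed tree of unbounded height without infinite branches shows that the same is true among our trees. The countable structure $(M,\theta_0,\theta_1,\dots)$ depends in a Borel way on $T$. So no Borel condition on these structures can replace the condition in Theorem B.
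\end{remark}

If the limit of the sets $FX_i$, computed in localic spaces, is discrete, then all its elements are smooth. So the fiber functor of $\B M$ preserves such limits. This necessary condition does not mention $\lEnd(F)$, but it is not sufficient.

\begin{proposition}
There is a topos that classifies no monoid, with a faithful point $F$ that preserves every limit for which the localic limit of the $FX_i$ is discrete.
\end{proposition}

\begin{proof}
Let $Z$ consist of symbols $w_j$, $a_{nk}$, $b_{nk}$, for $j,n,k\geq0$. Let $\theta_m$ be generated by
$$w_j\sim w_{j'}\ \ (j,j'\geq m),\qquad a_{nk}\sim a_{nk'}\ \ (n\geq m),\qquad a_{nk}\sim b_{nk}\ \ (k\geq m).$$
There are two kinds of letters. The first sends $w_j$ to $a_{nk}$ and everything else to $a_{nk'}$, where $n\geq j$. The second sends $b_{nk}$ to $b_{n'k'}$ and everything else to $a_{n'k'}$, where $k'\geq k$. They preserve $\theta_m$, because $w_j$ for $j<m$, and $b_{nk}$ for $k<m$, are alone in their classes. The space $\lim_mX_m$ consists of the elements of $M$, which are isolated, and of one more point $w=\lim w_j$.

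Let $\sigma_m\supset\theta_m$ be the equivalence relation on $M$ whose only nontrivial class is $Z\setminus\{b_{nk}:k<m\}$. The letters preserve it, so it is a left congruence. The orbit maps of all the elements $1\in M/\sigma_m$ are constant on the open $\{w,w_0,w_1,\dots\}$, so this family is smooth. It is unbounded, because $\theta_m\not\subset\sigma_{m+1}$. By \ref{rigid}, 1) the topos classifies no monoid.

Now let $L$ be a discrete localic limit of sets $FY_i$, and let $x=(x_i)\in L$. The monoid $M$ acts on $L$ coordinatewise. By continuity at $w$, the element $w_jx$ is independent of $j$ for $j\geq J$, say. The letters of the first kind give $a_{nk}x=a_{nk'}x$ for $n\geq J$.

The point $y=a_{J0}x$ is isolated in $L$, so finitely many coordinates distinguish it from all other points. Take $m\geq J$ such that $\theta_m\subset\lKer(x_i)$ for these coordinates $i$. Then $b_{Jm}x$ agrees with $a_{Jm}x=y$ in these coordinates, so $b_{Jm}x=a_{Jm}x$. The letters of the second kind give $b_{nk}x=a_{nk}x$ for all $n$ and all $k\geq m$. Hence $x$ is bounded by $1\in X_m$. By \ref{slp}, $F$ preserves the limit.
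\end{proof}

We end with a coherent example. Consider the coherent theory with sorts $X_0,X_1,\dots$, function symbols $\pi:X_{k+1}\to X_k$, and predicates $P_0,P_1,\dots$ on $X_0$. Its axioms say that each $\pi$ is surjective, that the $P_k$ are inhabited and pairwise disjoint, and that for $x,x'$ of sort $X_{k+1}$,
$$\pi x=\pi x'\ \vdash\ x=x'\ \vee\ P_k(\pi^{k+1}x).$$
A model is a forest without leaves in which some roots carry a label. Unlabelled trees do not branch. A tree with label $k$ may branch only between the levels $k$ and $k+1$.

\begin{theorem}[Theorem C, 2)]
The classifying topos $\E$ of this theory has a point satisfying \ref{ass}, and it classifies no monoid.
\end{theorem}

\begin{proof}
Let $A$ be the countable model with infinitely many unlabelled trees and, for each $k$, infinitely many trees with label $k$, each with infinitely many branches. Let $F$ be the corresponding point. Every finite subforest of a model is isomorphic to one in $A$. Every homomorphism from a finite subforest of $A$ into a model $B$ extends to $A$: first choose images for the remaining roots, and then go up using the surjectivity of $\pi$.

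We use two standard facts (see \cite{J}, D3). The topos $\E$ has enough points, by Deligne's theorem. It is generated by the objects $D$ defined by finite conjunctions of atomic formulas.

For a tuple $a$ in $A$, let $D_a$ be defined by the equations and labels that hold among its entries and their iterated images under $\pi$. By the extension property, a tuple in a model $B$ satisfies $D_a$ if and only if it is the image of $a$ under a homomorphism $A\to B$. So $D_a$ is the least subobject whose fiber contains $a$. Any element of any $FY$ has the form $fa$ with $f:D\to Y$, and it generates the image of $D_a$. This proves ii) of \ref{ass}.

A tuple $b\in D(B)$ generates a finite subforest, which has a copy in $A$. So $b$ is the image of some $a\in FD$ under a homomorphism $A\to B$. The same then holds with any object $Y$ in place of $D$. Thus a subobject of $Y$ with fiber $FY$ has full fiber at every point, and equals $Y$. This proves i).

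Let now $G$ be any point satisfying \ref{ass}. The object $X_0$ is generated by an unlabelled root of $A$, so it is not a union of proper subobjects. As $G$ is faithful, $X_0$ is the union of the $[x]$ for $x\in GX_0$. So some $x_0\in GX_0$ generates it. Choose $x_k\in GX_k$ with $\pi x_{k+1}=x_k$.

This family is smooth. Indeed, if $r\in GX_0$ is unlabelled, all the orbit maps are constant on $\tr{x_0}{r}$. If $r$ has label $k$, then $\tr{x_0}{r}$ is covered by the opens $\tr{x_{k+1}}{z}$ with $z$ over $r$, and all the orbit maps are constant on each of these.

Suppose that the family is bounded by $y\in GY$. We may take $Y=[y]$. Then the arrows $f_k:Y\to X_k$ satisfy $\pi f_{k+1}=f_k$, and $f_0$ is an epimorphism. Take $y'\in FY$ over an unlabelled root of $A$, so that the elements $f_ky'$ form an unlabelled tree. Write $y'=fa$ with $f:D\to Y$, and choose $k$ such that all the entries of $a$ have level at most $k$.

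Let $h,h'$ be endomorphisms of $A$ that send this unlabelled tree to two different branches of one tree with label $k$, and fix everything else. They agree up to level $k$, so $ha=h'a$ and hence $hy'=h'y'$. By naturality they agree on $f_{k+1}y'$, contrary to their choice. So the family is unbounded.
\end{proof}

\end{document}
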